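\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{coro}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\TP}{{\rm TrPic}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
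\newcommand{\Kb}{\mathcal{K}^{\rm b}_p}
\newcommand{\Til}{\mathbf{T}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\sh}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Derived Picard groups of selfinjective Nakayama algebras over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov and Zvonareva determined the derived Picard group of a selfinjective Nakayama algebra over an algebraically closed field. We determine it for every selfinjective Artinian serial ring, regarded as an algebra over any commutative ring. Over a perfect field the answer is a central product of a braid-type group and a group of outer automorphisms. Over an imperfect field part of the braid group can disappear, and what remains can be the preimage of any subgroup of the symmetric group.
\end{abstract}

\section{Introduction}

The standard autoequivalences of the derived category of an algebra $A$ form its derived Picard group $\TP(A)$. This group is known for local algebras \cite{RZ,Ye}, for hereditary algebras \cite{MY}, for preprojective algebras of types $A$ and $D$ \cite{Mi} and for representation-finite symmetric algebras of type $D$ \cite{No}.

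For Nakayama algebras its study began with the braid group actions of \cite{RZ,KS}. Generators for Brauer tree algebras were found in \cite{Zv}, and the computation was completed by Volkov and Zvonareva \cite{VZ}. They proved that if $A$ is a selfinjective Nakayama algebra over an algebraically closed field, with $nm$ simple modules and Loewy length $tm+1$, where $\gcd(n,t)=1$, then
$$\TP(A)\cong G\times\Pic_0(A).$$
Here $\Pic_0(A)$ consists of the Morita equivalences fixing all projectives. The group $G$ depends only on $m,n,t$, and is built from a braid group of type $A_m$ or $\widetilde A_{m-1}$. Eisele \cite{Ei} later compared these groups for different multiplicities, also over an algebraically closed field.

We remove the assumption on the base. In this paper $\kk$ is any commutative ring. A \emph{selfinjective Nakayama algebra} is a $\kk$-algebra which is a basic, connected, non-semisimple quasi-Frobenius ring whose indecomposable projective left and right modules are uniserial. No finiteness over $\kk$ is required, so $\kk=\Z$ covers all such rings.

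Two new things happen. First, going once around the quiver induces an automorphism $\vartheta$ of $A$, which need not be inner; over $\mathbb R$ it can be complex conjugation. Second, for $n=1$ the local rings at the vertices need not be isomorphic; for instance $\Z/p^2$ and $\mathbb F_p[x]/(x^2)$ can occur together. Braids act on these local rings through the Burau representation, and so may change the algebra.

\begin{theorem*}
Let $A$ be a selfinjective Nakayama algebra with $nm$ simple modules and Loewy length $tm+1$, where $\gcd(n,t)=1$.

$1)$ $\TP(A)\cong\Gamma/\Gamma_0$, where $\Gamma_0\subset\Gamma$ are explicit subgroups of $\hG\times\Aut\EE$. Here $\hG$ is a central extension of $G$ by an infinite cyclic group $\sh\delta$, and $\EE$ is a skew Laurent polynomial ring formed from the local rings of $A$. There is an exact sequence $1\to\Pic_0(A)\to\TP(A)\to G$.

$2)$ If $n>1$, or if $\kk$ is a field and $A/\rad A$ is separable, then
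$$\TP(A)\cong\big(\hG\times\Pic_0(A)\big)/\sh{(\delta,\vartheta)}.$$
For $m,t>1$ this group is $\big(\BB(\widetilde A_{m-1})\rtimes\Pic(A)\big)\times\Z$.

$3)$ If $A$ is finite dimensional over a field, the image of $\TP(A)$ in $G$ has finite index. For $n=t=1$ and $m>1$, the preimage in $G$ of every subgroup of the symmetric group $S_{m+1}$ occurs as this image.
\end{theorem*}

We also compute the group for the split Nakayama algebra over any commutative ring with connected spectrum.

The theorem of \cite{VZ} is used in the proof and is not reproved. The main step is to show that the poset of tilting complexes with selfinjective endomorphism ring is the same for $A$ as for the split algebra. Bijections of this kind are known for central changes of rings \cite{Ei,Gn,Fu}. Our $A$ need not be obtained from the split algebra in this way, and we use a filtration instead. The description of a serial ring by a local ring, an automorphism and a normal element goes back to Kupisch \cite{Ku}.

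Section \ref{pre} contains the facts on standard functors, mutation and the split case that we need. The theorem is stated in full in Section \ref{main}. Tilting complexes are classified in Sections \ref{endo} and \ref{class}, and the general formula is proved in Section \ref{formula}. The remaining parts are proved in Sections \ref{local}--\ref{comm}.

\section{Preliminaries}\label{pre}

\subsection{Standard functors}\label{std}

Modules are right modules, and $\Kb A$ is the bounded homotopy category of finitely generated projective $A$-modules. For $\kk$-algebras $A$ and $B$, a \emph{standard functor} $\Kb B\to\Kb A$ is given by an object of the derived category of $B^{\rm op}\ot^{\mathbf L}_\kk A$ which is perfect over $A$. Two standard functors are identified if these objects are isomorphic. The group of standard autoequivalences is $\TP(A)$. If $A$ is projective over $\kk$, this is the usual group of two-sided tilting complexes. We write $\Pic(A)$ for the subgroup of Morita equivalences, and $\Pic_0(A)$ for those which fix every projective up to isomorphism.

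We use the following lifting theorem (\cite{Ri,Ke}, and \cite{To} without flatness).

\medskip
\noindent(L) \emph{Standard functors $F$ such that $F(B)$ has no negative self-extensions correspond bijectively to isomorphism classes of pairs $(T,f)$, where $T\in\Kb A$ has no negative self-extensions and $f:B\to\End T$ is a homomorphism of $\kk$-algebras. Equivalences correspond to tilting functors, that is, to pairs with $T$ tilting and $f$ bijective.}
\medskip

In dg terms, the reason is that a morphism from $B$ to ${\rm R}\End T$ factors uniquely through $\tau_{\le0}{\rm R}\End T\simeq\End T$. The same holds for graded algebras and graded complexes.

\subsection{Tilting mutation}\label{mut}

For a quasi-Frobenius ring $B$, let $\Til(B)$ be the set of isomorphism classes of basic tilting complexes with quasi-Frobenius endomorphism ring. Write $T\ge U$ if $\Hom(T,U[i])=0$ for all $i>0$. This is a partial order on basic silting complexes \cite{AI}.

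Let $T=\bigoplus X_i\in\Til(B)$, with $X_i$ indecomposable, and let $I$ be a set of indices. The mutation $\mu_IT$ is obtained by replacing each $X_i$, $i\in I$, by the cone of its minimal left approximation by ${\rm add}\bigoplus_{j\notin I}X_j$. It is silting, and $T>\mu_IT$ if $I\ne\varnothing$ \cite{AI}. We call $I$ \emph{stable} if it is invariant under the Nakayama permutation of $\End T$.

If $T\ge U$, then $U$ corresponds to a minimal complex of projective $\End T$-modules lying in degrees $\le0$. Let $D(T,U)$ be the set of $i$ such that the $i$-th projective does not occur in degree $0$ of this complex. The following lemma is a variant of results in \cite{AI,CKL}.

\begin{Lemma}\label{descent}
Let $T\ge U$ in $\Til(B)$. Then $\mu_IT\ge U$ if and only if $I\subset D(T,U)$. The set $D(T,U)$ is stable, and it is nonempty if $T\neq U$.
\end{Lemma}
\begin{proof}
We may assume that $T=B$ and that $U$ is minimal. Let $f:X\to X'$ be the approximation of $X=\bigoplus_{i\in I}X_i$. Then $\mu_IT\ge U$ means that every map $X\to H^0U$ factors through $f$. If no summand of $X$ occurs in $U^0$, such a map lifts to $U^0$ and so factors through $f$. If $X_i$ occurs in $U^0$ for some $i\in I$, a map $X_i\to H^0U$ which is nonzero on the top does not factor.

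Let $S$ be simple, and let $S'$ be its image in the derived category of $E=\End U$. The projective cover of $S$ occurs in $U^0$ if and only if $\Hom(U,S)=H^0S'$ is nonzero. Since $U$ is also a minimal complex of injectives, the injective hull of $S$ occurs in $U^0$ if and only if $\Hom(S,U)=\Hom_E(H^0S',E)$ is nonzero. These conditions are equivalent because $E$ is an injective cogenerator. So $D(T,U)$ is stable.

If $U\ne B$, its lowest nonzero term is $U^{-r}$ with $r>0$. A common summand of $U^{-r}$ and $U^0$ would give a nonzero morphism $U\to U[r]$. Hence $D(T,U)\ne\varnothing$.
\end{proof}

Let $B$ be a representation-finite selfinjective algebra over an algebraically closed field. Then every tilting complex is invariant under the Nakayama functor and has a selfinjective endomorphism algebra \cite{AN,Ai}. Mutation at a stable set preserves $\Til(B)$ \cite[Section 5]{CKL}. Finally, all intervals in $\Til(B)$ are finite. This follows from \cite[Theorem 1.2]{AM}, since the algebras derived equivalent to $B$ are representation-finite and so have finitely many two-term tilting complexes.

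\subsection{Some groups and the split case}\label{groups}

Fix $m,n,t>0$ with $\gcd(n,t)=1$, and put $e=nm$ and $\ell=tm$. Let $\NN$ be the path ring over $\Z$ of the cyclic quiver with arrows $\beta_i:i\to i+1$, $i\in\Z/e$, modulo the paths of length $\ell+1$. Put $\NN_R=R\ot\NN$. We write $\beta^s$ for any path of length $s$.

Grade $\NN$ by giving $\beta_{e-1}$ degree $1$ and the other arrows degree $0$. The indecomposable graded projectives form a category $\CC$ with objects $Q_i$, $i\in\Z$. Here $\CC(Q_i,Q_j)=\Z\beta^{j-i}$ for $0\le j-i\le\ell$, and the other morphism groups vanish. Let $\sh d$ be the automorphism $Q_i\mapsto Q_{i+d}$. Thus $\sh e$ is the grading shift and $\sh\ell$ is the Nakayama functor. Let $\KK$ be the bounded homotopy category of ${\rm add}\,\CC$. For $X\in\KK$ and a field $L$, let $X_L$ be the corresponding ungraded complex over $\NN_L$.

Let $\BB(A_m)$ and $\BB(\widetilde A_{m-1})$ be the Artin groups with standard generators $s_i$; the group $\BB(\widetilde A_1)$ is free of rank two. Let $\rho$, $q$ and $[1]$ generate infinite cyclic groups. Define $\hG$ and a central element $\delta\in\hG$ as follows.
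\begin{itemize}
\item If $m=1$, then $\hG=\sh\rho\times\sh{[1]}$ and $\delta=\rho^e$.
\item If $m,t>1$, then $\hG=\big(\BB(\widetilde A_{m-1})\rtimes\sh\rho\big)\times\sh{[1]}$, where $\rho s_i\rho^{-1}=s_{i+1}$, and $\delta=\rho^e$.
\item If $m>1$ and $t=1$, then $\hG$ is the quotient of $\BB(A_m)\times\sh q\times\sh{[1]}$ by the relation $(s_m\cdots s_1)^{m+1}=q^{-m-1}[2m]$, and $\delta=q^n$.
\end{itemize}
Put $G=\hG/\sh\delta$. For a commutative ring $R$, let $\SSS_N(R)$ be the group of automorphisms $c\mapsto u(c)c$ of $R[c]/(c^{N+1})$, with $u$ invertible. We always take $N=\lceil t/n\rceil$.

By \cite[Theorem 1 and its proof]{VZ}, for every algebraically closed field $L$ we have
\begin{equation}\label{VZ}
\TP(\NN_L)=G\times\Pic_0(\NN_L),\qquad \Pic_0(\NN_L)\cong\SSS_N(L).
\end{equation}
Here $\rho$ and $q$ act as $\sh1$ and $\sh m$, and $[1]$ is the shift. For $t>1$ the generator $s_l$ acts as the functor $\HH_l$ of \cite{VZ}. It is given for $i\equiv l\pmod m$ by
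$$Q_i\mapsto Q_{i+1},\qquad Q_{i+1}\mapsto\big(Q_{i-\ell}\xrightarrow{\beta}Q_{i-\ell+1}\xrightarrow{\beta^\ell}Q_{i+1}\big),$$
with the last term in degree $0$, and it fixes the other $Q_j$. It takes the path $\beta^e$ starting at $Q_l$ to the path $\beta^e$ starting at $Q_{l+1}$. For $t=1$ the generator $s_i$ acts as the twist $\TT_i$ of \cite{VZ}, along a sequence of projectives over a derived equivalent algebra. This twist sends each member $X$ of the sequence to $X\sh{-m}[1]$. So in our conventions the generator $r_2$ of \cite{VZ} is to be read as $q^{-1}$.

\begin{Lemma}\label{lift}
These formulas define a homomorphism from $\hG$ to the group of invertible complexes of graded $\NN$-bimodules, which takes $\delta$ to $\sh e$.
\end{Lemma}
\begin{proof}
The definitions of the generators in \cite{VZ} have integer coefficients, and they remain meaningful when the vertices are indexed by $\Z$. They give complexes of graded bimodules, perfect on both sides. These are invertible because they are invertible over every algebraically closed field.

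By \eqref{VZ}, a defining relator of $\hG$ becomes trivial over every algebraically closed field once the grading is forgotten. Therefore it is a shift $\sh{de}$ composed with an automorphism $\beta_i\mapsto\pm\beta_i$. The product of the signs is $1$, as one sees over $\mathbb C$, so this automorphism is inner.

To see that $d=0$, regard $K_0(\KK)$ as a free $\Z[q^{\pm1}]$-module of rank $m$, with $q=\sh m$. Up to sign, the determinants of $s_i$, $\rho$, $q$ and $[1]$ are $q^{-t}$, $q$, $q^m$ and $1$. So every relator has determinant $\pm1$, whereas $\sh{de}$ has determinant $q^{de}$.
\end{proof}

\subsection{The action on the graded centre}\label{centre}

Let $\ZZ_d$ be the group of natural transformations ${\rm Id}_\CC\to\sh{de}$, and let $\ZZ=\bigoplus_d\ZZ_d$. Let $\zeta\in\ZZ_1$ have all components equal to $\beta^e$. If $n>1$, then $\ZZ$ is generated by $\zeta$. If $n=1$, then $\ZZ_d=\Z\zeta^d$ for $0\le d<t$, and $\ZZ_t=\prod_{j\in\Z}\Z\omega_j$. Here $\omega_j$ equals $\beta^\ell$ on $Q_j$ and vanishes on the other objects.

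Invertible complexes of bimodules act on the centre \cite{Ri}. So $\hG$ acts on $\ZZ$, with $(gz)_{gX}=g(z_X)$. For $X\in\KK$ write $[X]=\sum_j\chi_j(X)[Q_j]$ in $K_0(\KK)$.

\begin{Lemma}\label{burau}
Unless $n=t=1$, the element $\zeta$ is fixed by $\hG$. If $n=1$, then
\begin{equation}\label{omega}
g^{-1}\omega_j=\epsilon(g)\sum_i\chi_j(gQ_i)\,\omega_i,
\end{equation}
where $\epsilon$ is the character equal to $-1$ on $[1]$ and to $1$ on the other generators.
\end{Lemma}
\begin{proof}
If $e>\ell$, then $\zeta=0$. If $e<\ell$, then $\ZZ_1=\Z\zeta$, and the description of the generators shows that they fix $\zeta$.

For $n=1$ we use traces, as in \cite[Section 2]{Ei}. For $f:X\to X\sh\ell$, let $\tr f$ be the alternating sum of the coefficients of $\beta^\ell$ in the diagonal entries of $f$. This trace gives Serre duality. Hence for $X=gQ_i$ it is an isomorphism $\Hom(X,X\sh\ell)\to\Z$, and $\tr g(\beta^\ell)=\pm1$. The sign does not depend on $i$, because $\tr(f'f)=\tr(f\sh\ell f')$. Call it $\epsilon(g)$.

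Since $\tr(\omega_j)_X=\chi_j(X)$, we get $(\omega_j)_{gQ_i}=\epsilon(g)\chi_j(gQ_i)\,g(\beta^\ell)$. This is \eqref{omega}, and \eqref{omega} shows that $\epsilon$ is a character. Its values on $\rho$, $q$, $[1]$ and $\HH_l$ are clear. Applying a twist $\TT_i$ to a socle map between projectives only adds components that are multiples of identity maps, and these do not contribute to the trace.
\end{proof}

On the braid group, the action on $K_0(\KK)$ is a form of the Burau representation; compare \cite{KS}.

\section{Main result}\label{main}

Let $A$ be a selfinjective Nakayama algebra with $e$ simple modules and Loewy length $\ell+1$. Number its indecomposable projectives $P_i=P_{i+e}$ so that there are maps $\beta_i=\beta_{i+e}:P_i\to P_{i+1}$ with image $\rad P_{i+1}$. We call such maps \emph{arrows}. Put $R_i=\End P_i$. Since $A$ is serial, $R_{i+1}\beta_i=\beta_iR_i$, and two arrows $P_i\to P_{i+1}$ differ by a unit on either side. The arrows define a functor
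$$\pi:\KK\to\Kb A,\qquad \pi Q_i=P_i,\qquad \pi\sh e=\pi.$$

Let $\EE_d$ be the group of natural transformations $\pi\to\pi\sh{de}$ on $\CC$. Explicitly,
$$\EE_d=\Big\{(x_i)\in\prod_{i\in\Z}R_i\ \Big|\ x_{i+1}\beta_i=\beta_ix_i\Big\},$$
with the product topology of the discrete rings $R_i$. Then $\EE=\bigoplus_d\EE_d$ is a graded $\kk$-algebra, with $(xy)_i=x_{i+de}\,y_i$ for $y\in\EE_d$. Its elements act on all complexes $\pi X$ by chain maps. The constant sequence $1$ is a unit $\theta\in\EE_1$, so $\EE$ is a skew Laurent polynomial ring in $\theta$ over $\AAA=\EE_0$.

The ring $\AAA$ is local and maps onto each $R_i$. Put $\DD=\EE/\EE\rad\AAA$ and $K=\DD_0$, the residue division ring of all $R_i$. The functor $\pi$ gives a homomorphism $\ZZ\to\EE$, and we denote elements of $\ZZ$ and their images by the same letters. The element $\zeta$ is central in $\EE$. There are two cases.
\begin{itemize}
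\item If $n>1$, each map $\AAA\to R_i$ is an isomorphism. Put $\bar\EE=\EE$.
\item If $n=1$, put $M=\DD_{-t}$. Then $\AAA$ contains the ideal
$$\SSS=\prod_j\soc R_j=\prod_jM\omega_j,$$
and $\AAA/\SSS\cong R_i/\soc R_i$ for all $i$. The ring $\AAA$ is the fibre product of all the $R_i$ over $\AAA/\SSS$. Put $\bar\EE=\EE/\SSS\EE$.
\end{itemize}

Let $\Aut\EE$ be the group of graded bicontinuous $\kk$-algebra automorphisms, and write $\ad u(x)=uxu^{-1}$. Define
\begin{align*}
\Gamma&=\{(g,\alpha)\in\hG\times\Aut\EE\mid\alpha(z)=gz\text{ in }\EE\text{ for all }z\in\ZZ\},\\
\Gamma_0&=\{(\delta^d,\ad u)\mid d\in\Z,\ u\in\EE_d\text{ invertible}\}.
\end{align*}
It suffices to impose the condition on $\zeta$ and the $\omega_j$, where it is given by Lemma \ref{burau}.

Let $O$ be the group of graded $\kk$-algebra automorphisms of $\bar\EE$ fixing $\zeta$. Let $O_0$ be the subgroup of conjugations by units of $\bar\AAA=\bar\EE_0$. For $n=1$, let $H^1(K,M)$ be the group of $\kk$-linear derivations $K\to M$ modulo inner ones. Let $H^2(K,M)$ be the group of classes of square-zero extensions of the $\kk$-algebra $K$ by $M$.

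\begin{theorem}\label{MainThm}
$1)$ $\TP(A)\cong\Gamma/\Gamma_0$. The class of $(g,\alpha)$ sends $P_i$ to $\pi gQ_i$, and the induced homomorphism $\TP(A)\to G$ has kernel $\Pic_0(A)$.

$2)$ Suppose that $n>1$, or that $n=1$ and $H^1(K,M)=H^2(K,M)=0$. This holds if $\kk$ is a field and $K$ is a separable $\kk$-algebra. Then $\Pic_0(A)\cong O/O_0$ and
$$\TP(A)\cong\big(\hG\times\Pic_0(A)\big)/\sh{(\delta,\vartheta)},$$
where $\vartheta$ is the class of $\ad\theta$. For $m=1$ this group is $\Pic(A)\times\Z$. For $m,t>1$ it is $\big(\BB(\widetilde A_{m-1})\rtimes\Pic(A)\big)\times\Z$, where $\Pic(A)$ acts by rotating the generators.

$3)$ The image $G_A$ of $\TP(A)$ in $G$ has finite index if $K$ has positive characteristic and is finite dimensional over its centre. Hence it has finite index for all finite dimensional algebras over fields, and for all finite rings.

$4)$ Let $n=t=1$ and $m>1$. The projection $\BB(A_m)\to S_{m+1}$ extends to $G$. For every subgroup $W\subset S_{m+1}$ there are a field $\kk$ and a finite dimensional $A$ such that $G_A$ is the preimage of $W$.

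$5)$ If $\kk$ has connected spectrum and $e>1$, then
$$\TP(\NN_\kk)\cong G\times\SSS_N(\kk)\times\Pic(\kk).$$
\end{theorem}

For $n=1$, the group $G_A$ is described in Proposition \ref{colours} and formula \eqref{action}. For the split algebra over a field we have $O/O_0=\SSS_N(\kk)$ and $\vartheta=1$, so part 2 agrees with \eqref{VZ}.

\subsection{Endomorphism rings of induced complexes}\label{endo}

Let $L$ be the algebraic closure of the prime field of $K$.

\begin{Lemma}\label{filt}
Let $X,Y\in\KK$.

$1)$ If $\Hom(X_L,Y_L[i])=0$, then $\Hom(\pi X,\pi Y[i])=0$.

$2)$ If $\Hom(X_L,Y_L[i])=0$ for all $i\neq0$, then $\Hom(X_L,Y_L)=\bigoplus_dL\ot\Hom(X,Y\sh{de})$. Moreover, $\Hom(\pi X,\pi Y)$ has a finite decreasing filtration, compatible with composition, with quotients $\DD_{-d}\ot_\Z\Hom(X,Y\sh{de})$. The class of $x\ot f$ is represented by $x\circ\pi f$.
\end{Lemma}
\begin{proof}
Filter $\Hom(P_i,P_j)$ by letting the $d$-th term consist of the maps in the $(j+de-i)$-th power of the radical; nonpositive powers are the whole group. The $d$-th quotient is $\DD_{-d}\ot\CC(Q_i,Q_{j+de})$. This gives a finite filtration of the complex $\Hom^\bullet(\pi X,\pi Y)$ by subcomplexes, with quotients $\DD_{-d}\ot\Hom^\bullet(X,Y\sh{de})$. Each $\DD_{-d}$ is a vector space over the prime field of $L$. Both statements now follow from the long exact cohomology sequences and the universal coefficient theorem.
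\end{proof}

A \emph{lift} of $T\in\Til(\NN_L)$ is an object $X=X_1\oplus\dots\oplus X_e$ of $\KK$ such that the $(X_i)_L$ are the indecomposable summands of $T$, and the shifts $X\sh{de}$ generate $\KK$. By Lemma \ref{filt}, $\pi X$ is then a tilting complex over $A$.

\begin{Lemma}\label{end}
Let $X$ be a lift of $T$, and let $B=\End\pi X$.

$1)$ The $\pi X_i$ are indecomposable and pairwise non-isomorphic. The ring $B$ is quasi-Frobenius, with the same Nakayama permutation as $\End T$.

$2)$ If $B$ is a selfinjective Nakayama algebra of Loewy length $\ell+1$, then $\End T\cong\NN_L$, with the same cyclic order of the summands as for $B$.
\end{Lemma}
\begin{proof}
We first show that the filtration of Lemma \ref{filt} can be made positive. Let $\mathcal X$ be the category of the graded complexes $L\ot X_i\sh{de}$. It is a tilting subcategory, and it is invariant under $\sh\ell$ because $T$ is invariant under the Nakayama functor. So the stable categories of $\mathcal X$-modules and of graded $\NN_L$-modules are equivalent \cite{Ri}.

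Under this equivalence the simple module $S_Y$, $Y\in\mathcal X$, goes to an indecomposable graded $\NN_L$-module. Such a module is uniserial, with composition factors indexed by an interval $[a,b]\subset\Z$. Put $h(Y)=(a+b)/2$. Then
$$h(Y\sh e)=h(Y)+e,\qquad h(Y\sh\ell)=h(Y)+\ell.$$
An irreducible morphism $Y\to Y'$ in $\mathcal X$ gives ${\rm Ext}^1(S_{Y'},S_Y)\ne0$. By the Auslander--Reiten formula there is then a nonzero map $[a,b]\to[a'-1,b'-1]$, so $a<a'$ and $b<b'$.

Define the \emph{height} of a morphism $Y\to Y'$ to be $h(Y')-h(Y)$. We have shown that a nonzero non-invertible morphism has height at least $1$. The composition pairing
$$\Hom(Y',Y\sh\ell)\times\Hom(Y,Y')\to\Hom(Y,Y\sh\ell)\cong L$$
is perfect. So nonzero morphisms have height at most $\ell$, with equality only for $Y'=Y\sh\ell$.

Reindex the filtration of Lemma \ref{filt} by height. We obtain a finite filtration $B^b$, $b\in\frac12\Z_{\ge0}$, of the ring $B$. Its associated graded ring is $\bigoplus_d\DD_{-d}\ot\Hom(X,X\sh{de})$. This ring is concentrated in heights $0$ and $[1,\ell]$, and its part of height $0$ is $K^e$. Hence $B$ is Artinian and basic, with radical $J=B^1$, and the idempotents $e_i$ of the $\pi X_i$ are primitive.

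Let $\nu$ be the Nakayama permutation of $\End T$. The pairing shows that every nonzero element of $Be_i$ has a nonzero left multiple in $B^\ell e_i=e_{\nu i}B^\ell$, which is one-dimensional over $K$. Likewise every nonzero element of $e_{\nu i}B$ has a nonzero right multiple there. So these modules have simple socles, and $B$ is quasi-Frobenius with permutation $\nu$ by Nakayama's criterion.

Now suppose that each $Be_i$ is uniserial of length $\ell+1$. We have $J^a\subset B^a$. If $B^be_i=J^ae_i\neq0$, then $0\ne J^\ell e_i\subset B^{\ell-a+b}$, so $b\le a$. Thus our filtration is the radical filtration. The associated graded ring is therefore generated in heights $0$ and $1$, and each of its indecomposable projective left modules has one composition factor in each height $0,1,\dots,\ell$. The same then holds for $\End T$, which proves 2).
\end{proof}

\subsection{The classification of tilting complexes}\label{class}

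\begin{prop}\label{poset}
Every $T\in\Til(\NN_L)$ has a lift $X$. The rule $\Phi(T)=\pi X$ defines an isomorphism of posets $\Phi:\Til(\NN_L)\to\Til(A)$.
\end{prop}
\begin{proof}
Let $X$ be a lift of $T$, and let $I$ be stable. By Lemma \ref{filt}, the minimal approximations defining $\mu_IT$ can be chosen to come from morphisms $f_i$ in $\KK$. Replacing $X_i$ by the cone $Y_i$ of $f_i$, for $i\in I$, gives a lift $X'$ of $\mu_IT$. We have $\Hom(\pi Y_i,\pi X_j[1])=0$ for $j\notin I$, so $\pi f_i$ is a left approximation. Since $\pi X'$ is basic by Lemma \ref{end}, it follows that $\pi X'=\mu_I\pi X$.

Any $T$ satisfies $\NN_L[-r]\ge T$ for large $r$. By Lemma \ref{descent} and the finiteness of intervals, $T$ is reached from $\NN_L[-r]$ by mutations at stable sets. So $T$ has a lift. By Lemma \ref{filt}, $T\ge U$ implies the same inequality for the images of any two lifts. Thus $\Phi$ is well defined and monotone. It commutes with shifts and with mutations at stable sets.

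Next we prove the following statement by induction on the size of the interval $[U,T]$:
\begin{center}
if $T\ge U$, $T\ge V$ and $\Phi V\ge\Phi U$, then $V\ge U$.
\end{center}
We may assume that $V\ne T$, so that $I=D(T,V)$ is nonempty. Then $\Phi T>\mu_I\Phi T\ge\Phi V\ge\Phi U$. Hence $U\neq T$, and $I'=D(T,U)$ is nonempty too. Both $I$ and $I'$ lie in $D(\Phi T,\Phi U)$. So $V'=\mu_{I\cup I'}T$ satisfies $\Phi V'\ge\Phi U$. By Lemma \ref{descent}, both $\mu_IT$ and $\mu_{I'}T$ lie above $V'$. The induction hypothesis for the triple $\mu_{I'}T,U,V'$ gives $V'\ge U$, and therefore $\mu_IT\ge U$. The induction hypothesis for the triple $\mu_IT,U,V$ now gives $V\ge U$.

Any two tilting complexes have a common upper bound, so $\Phi$ reflects the order. In particular it is injective.

Finally let $U\in\Til(A)$, and choose $r$ with $A[-r]\ge U\ge A[r]$. The complexes $T$ with $A[-r]\ge\Phi T\ge U$ form a nonempty subset of the finite interval $[\NN_L[r],\NN_L[-r]]$. Take a minimal one. If $\Phi T\ne U$, then mutation at $D(\Phi T,U)$ gives a smaller one. So $\Phi T=U$.
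\end{proof}

\begin{coro}\label{degree}
For every $F\in\TP(A)$ there is $g\in\hG$, unique modulo $\sh\delta$, such that $F(P_i)\cong\pi gQ_i$ for all $i$.
\end{coro}
\begin{proof}
Write $F(A)=\Phi T$. By Lemma \ref{end} and (L), some element of $\TP(\NN_L)$ sends the $i$-th projective to the summand of $T$ corresponding to $F(P_i)$. By \eqref{VZ} it can be taken in $G$; lift it to $g\in\hG$. Then $\bigoplus_{i=0}^{e-1}gQ_i$ is a lift of $T$, so $\bigoplus\pi gQ_i\cong F(A)$. The summands match, because $\pi X$ and $X_L$ have the same class in $K_0\cong\Z^e$ for every $X\in\KK$. Uniqueness follows in the same way from the injectivity of $\Phi$ and \eqref{VZ}.
\end{proof}

\subsection{The general formula}\label{formula}

For $g\in\hG$ put $A^g=\End\big(\bigoplus_{i=0}^{e-1}\pi gQ_i\big)$. By Lemma \ref{filt}, this is a selfinjective Nakayama algebra with the same $e$ and $\ell$, and the maps $\pi g(\beta_i)$ are arrows. Let $\EE^g$, $\AAA^g$, $\SSS^g$ and $R_i^g$ be the objects attached to $A^g$ and these arrows. The action of $\EE$ on the complexes $\pi gQ_i$ gives a graded homomorphism
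$$r_g:\EE\to\EE^g,\qquad r_g(\theta)=\theta,\qquad r_g(gz)=z\quad(z\in\ZZ).$$

\begin{Lemma}\label{restr}
The map $r_g$ is a bicontinuous isomorphism.
\end{Lemma}
\begin{proof}
By Lemma \ref{filt}, the ring $R_i^g$ is spanned by the maps $x\circ\pi g(\beta^{de})=r_g(x\cdot g\zeta^d)_i$, with $x\in\EE_{-d}$. So $\AAA\to R_i^g$ is onto. For $n>1$ it is a surjection between rings of equal length, and we are done.

Let $n=1$. The matrix in \eqref{omega} and its inverse have finitely many nonzero entries in each row and column. So $\SSS=\prod_jM\,g\omega_j$, and $r_g$ maps $\SSS$ homeomorphically onto $\SSS^g$. These ideals are open, and $\AAA/\SSS\to\AAA^g/\SSS^g$ is a surjection between rings of length $t$.
\end{proof}

Form the algebra $\widetilde A=\bigoplus_d\EE_{-d}\ot_\Z\NN_d$, with componentwise multiplication. There is a surjective homomorphism
$$p:\widetilde A\to A,\qquad x\ot f\mapsto x\circ\pi f.$$

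\begin{Lemma}\label{recover}
Let $A'$ be a second selfinjective Nakayama algebra with the same $e$ and $\ell$. A graded bicontinuous isomorphism $\gamma:\EE\to\EE'$ which commutes with the maps from $\ZZ$ induces an isomorphism $\bar\gamma:A\to A'$ with $\bar\gamma p=p'(\gamma\ot1)$.
\end{Lemma}
\begin{proof}
We describe $\ker p$ in terms that $\gamma$ preserves. It contains the elements $x\ot\zeta f-x\zeta\ot f$. Modulo these, every element is a sum of terms $x\ot\beta^s$ with $s<e$, at most one for each pair of vertices. It remains to say when such a term, starting at the vertex $i$, lies in $\ker p$.

If $n>1$, the condition is $x\in\EE\zeta^r$, where $r$ is least with $re+s>\ell$. If $n=1$, the condition is that $x$ lies in the closure of $\sum_j\EE\omega_j$ when $s>0$, and in the closure of $\sum_{j\ne i}\EE\omega_j$ when $s=0$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{MainThm}]
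Let $(g,\alpha)\in\Gamma$. Lemma \ref{recover} applies to $r_g\alpha$ and gives an isomorphism $A\to A^g$. This is a tilting functor, so it defines an element $F_{g,\alpha}\in\TP(A)$ with $F_{g,\alpha}(P_i)=\pi gQ_i$.

\emph{Multiplicativity.} Represent $g$ by a bounded complex $V$ of graded $\NN$-bimodules which are finitely generated projective on the right. Then $\bigoplus_d\EE_{-d}\ot V_d$ is a complex of $\widetilde A$-bimodules. Since $\EE_1$ contains a unit, it is finitely generated projective on the right, and the construction respects tensor products. Together with the automorphisms $\alpha\ot1$ this gives a homomorphism $\Psi:\hG\times\Aut\EE\to\TP(\widetilde A)$.

Let $p_*=-\ot_{\widetilde A}A$. The standard functors $F_{g,\alpha}\,p_*$ and $p_*\Psi(g,\alpha)$ both send $\widetilde A$ to $\bigoplus\pi gQ_i$, with $x\ot f$ acting as $\alpha(x)\circ\pi g(f)$. By (L),
$$F_{g,\alpha}\,p_*=p_*\Psi(g,\alpha).$$
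As $p$ is surjective, (L) also shows that this equality determines $F_{g,\alpha}$. Hence $(g,\alpha)\mapsto F_{g,\alpha}$ is a homomorphism.

\emph{Surjectivity.} Given $F$, take $g$ as in Corollary \ref{degree}. Both $F(\beta_i)$ and $\pi g(\beta_i)$ are arrows for $A^g$. So we can choose isomorphisms $\eta_i:F(P_i)\to\pi gQ_i$, successively for $i\in\Z$, such that $\eta_{i+1}F(\beta_i)=\pi g(\beta_i)\eta_i$. The formula
$$\gamma(x)_i=\eta_{i+de}\,F(x_i)\,\eta_i^{-1}\qquad(x\in\EE_d)$$
defines a graded bicontinuous isomorphism $\EE\to\EE^g$ which commutes with the maps from $\ZZ$. Put $\alpha=r_g^{-1}\gamma$. Then $(g,\alpha)\in\Gamma$, and $\eta_0,\dots,\eta_{e-1}$ give an isomorphism between the tilting functors of $F$ and $F_{g,\alpha}$.

\emph{The kernel.} We have $A^\delta=A$, and $r_\delta\circ\ad\theta$ is the identity. So $(\delta,\ad\theta)$ lies in the kernel. For a unit $u\in\AAA$, the pair $(1,\ad u)$ induces conjugation by $(u_0,\dots,u_{e-1})$ on $A$. Thus $\Gamma_0$ lies in the kernel.

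Conversely, let $F_{g,\alpha}=1$. By Corollary \ref{degree} we may assume that $g=1$. The automorphism $\bar\alpha$ of $A$ is then inner and fixes the idempotents. So it is conjugation by some $(u_0,\dots,u_{e-1})$ with $u_i\in R_i^*$. Extend this to a sequence indexed by $\Z$ by the rule $u_{i+e}=\alpha(\theta)_iu_i$.

Applying $\bar\alpha$ to $p(1\ot\beta_i)$ for $0\le i<e-1$, and to $p(\theta^{-1}\ot\beta_{e-1})$, gives $u_{i+1}\beta_i=\beta_iu_i$ for $0\le i<e$. Since $\alpha(\theta)\in\EE_1$, this equality then holds for all $i$. So $u\in\AAA^*$ and $\ad u(\theta)=\alpha(\theta)$. The automorphism $(\ad u)^{-1}\alpha$ fixes $\theta$ and does not change the components $a_0,\dots,a_{e-1}$ of any $a\in\AAA$. Conjugation by $\theta$ shifts components by $e$, so this automorphism is the identity.

The statement about $\Pic_0(A)$ follows from Corollary \ref{degree}.
\end{proof}

\subsection{The local rings in the case $n=1$}\label{local}

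In this section $n=1$, so $e=m$. Write $H=H^2(K,M)$.

A \emph{cover} is a $\kk$-algebra $R$ with a surjection $R\to\bar\AAA$ and an $R$-bimodule isomorphism $\iota$ from $\bar\EE_{-1}$ onto the preimage of $\rad\bar\AAA$, such that $\iota$ lifts the map $y\mapsto y\zeta$. The kernel of $R\to\bar\AAA$ is identified with $M$ by $y\mapsto\iota(y\zeta^{t-1})$.

For two covers $R$ and $R'$, the algebra
$$(R\times_{\bar\AAA}R')\big/\{(\iota y,\iota'y)\mid y\in\bar\EE_{-1}\}$$
is an extension of $K$ by $M$. Its splittings are the graphs of the isomorphisms of covers $R\to R'$. Taking its class as the difference of $R$ and $R'$ makes the set of isomorphism classes of covers an affine space over $H$. For $t=1$ a cover is just an extension of $K$ by $M$, and this space is $H$ itself. The group $O$ acts on the space by transport of structure.

Each $R_i$ is a cover, with $\iota(y)=(y\zeta)_i$. Call its class $c_i$. Then $c_{i+m}=(\ad\theta)c_i$. Identifying $\bar\EE$ with $\bar\EE^g$ by $r_g$, we get in the same way the classes $c_i^g$ of the covers $R_i^g$. They are given by
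\begin{equation}\label{action}
c_i^g=\epsilon(g)\sum_j\chi_j(gQ_i)\,c_j.
\end{equation}
For $t>1$ the coefficients add up to $1$, since $g$ fixes $\zeta^t=\sum_j\omega_j$.

To see \eqref{action}, note that $R_j$ is the push-out of the extension $\AAA$ along the $j$-th coordinate $\SSS\to M$. By \eqref{omega}, $R_i^g$ is its push-out along $\sum_j y_j\omega_j\mapsto\epsilon(g)\sum_j\chi_j(gQ_i)y_j$. For $t=1$ the formula is now additivity of the Baer sum. For $t>1$ all the maps $\iota$ come from $\EE_{-1}\zeta\subset\AAA$. So the difference of two of these covers is the push-out of $\AAA/\EE_{-1}\zeta$ along the difference of the two functionals, and additivity applies again.

\begin{prop}\label{colours}
Let $g\in\hG$ and $\bar\alpha\in O$. There is a pair $(g,\alpha)\in\Gamma$ such that $\alpha$ induces $\bar\alpha$ if and only if $\bar\alpha c_i=c_i^g$ for $0\le i<m$. In particular, $G_A$ consists of the classes of those $g$ for which such an $\bar\alpha$ exists. If $H^1(K,M)=0$, then $\alpha$ is unique up to conjugation by $1+\SSS$.
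\end{prop}
\begin{proof}
If $(g,\alpha)\in\Gamma$, then $\alpha$ preserves $\SSS$ and induces an element $\bar\alpha\in O$. By Lemma \ref{recover}, $r_g\alpha$ induces isomorphisms of covers $R_i\to R_i^g$ over $\bar\alpha$.

Conversely, let $\gamma_0,\dots,\gamma_{m-1}$ be such isomorphisms. Choose $\theta'\in\EE_1^g$ lifting $\bar\alpha(\theta)$, and define $\gamma_i$ for all $i\in\Z$ by $\gamma_{i+m}=\ad(\theta_i')\circ\gamma_i$. These are again isomorphisms of covers over $\bar\alpha$. They define a bicontinuous isomorphism of fibre products $\gamma:\AAA\to\AAA^g$, which intertwines $\ad\theta$ with $\ad\theta'$. Extend it to $\EE$ by $\gamma(\theta)=\theta'$. Since the $\gamma_i$ respect $\iota$, the map $\gamma$ preserves $\zeta$ and each $\omega_j$. So $(g,r_g^{-1}\gamma)\in\Gamma$.

For uniqueness, let $(1,\alpha)\in\Gamma$ with $\bar\alpha=1$. The induced automorphism of the cover $R_i$ is the identity plus a derivation $K\to M$. If $H^1(K,M)=0$, it is conjugation by $1+y_i$ with $y_i\in\soc R_i$. Choose such $y_i$ for $0\le i<m$. Write $\alpha(\theta)=\theta(1+y')$ with $y'\in\SSS$, and extend to $y\in\SSS$ by $y_{i+m}-y_i=y_i'$. Then $\alpha$ and $\ad(1+y)$ agree on $\theta$ and on the components $0,\dots,m-1$ of $\AAA$. So they are equal.
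\end{proof}

\subsection{The product decomposition}\label{prod}

\begin{proof}[Proof of part 2 of Theorem \ref{MainThm}]
If $n>1$, then $\hG$ acts trivially on $\ZZ$ by Lemma \ref{burau}, so $\Gamma=\hG\times O$. If $n=1$ and $H^1(K,M)=H^2(K,M)=0$, then all covers are isomorphic. By Proposition \ref{colours}, the map $\Gamma\to\hG\times O$ is surjective and its kernel lies in $\Gamma_0$. The two cohomology groups vanish for a separable algebra over a field.

In both cases the image of $\Gamma_0$ is generated by $O_0$ and $(\delta,\ad\theta)$. Part 1 now gives the formulas for $\Pic_0(A)$ and $\TP(A)$.

If $m=1$ or $t>1$, the subgroup $(\sh\rho\times\Pic_0(A))/\sh{(\delta,\vartheta)}$ consists of Morita equivalences. It contains $\Pic_0(A)$ and realizes every rotation of the vertices, so it equals $\Pic(A)$. This gives the last two statements.
\end{proof}

\subsection{The image in $G$}\label{image}

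\begin{proof}[Proof of part 3 of Theorem \ref{MainThm}]
By part 2 we may assume that $n=1$. Let $Z$ be the centre of $K$.

Suppose first that $\ad\theta^t$ moves some $a\in Z$. Then $y\mapsto ay-ya$ is bijective on $M$. In any extension of $K$ by $M$, the centralizer of a lift of $a$ is a subalgebra complementary to $M$. So $H=0$ and $G_A=G$.

Otherwise, by the Skolem--Noether theorem, $u^{-1}\theta^t$ centralizes $K$ for some $u\in K^*$. It then centralizes $M=K(u^{-1}\theta^t)^{-1}$ as well. Thus $\ad\theta^t$ acts on $K$ and $M$ as $\ad u$, and so it acts trivially on $H$. Hence $c_{j+\ell}-c_j$ does not depend on $j$, and it is zero if $t=1$. The group $H$ is killed by the characteristic of $K$. So the $c_j$ lie in a finite subgroup of $H$ if $t=1$, and in a finite affine subspace if $t>1$.

Formula \eqref{action} defines a right action of $\hG$ on sequences, and each sequence $(c_i^g)$ is determined by $m$ consecutive terms. So the orbit of $(c_i)$ is finite. Its stabilizer has finite index, and maps into $G_A$ by Proposition \ref{colours}.

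A finite dimensional algebra in characteristic $0$ is covered by part 2.
\end{proof}

\begin{proof}[Proof of part 4 of Theorem \ref{MainThm}]
The group $K_0(\NN)$, with the Euler form, is the root lattice of type $A_m$; the class of the $i$-th projective is $\varepsilon_i-\varepsilon_m$, for $0\le i<m$. The group $G$ acts on it by isometries, and the twists $s_i$ act as a set of simple reflections. Modulo $\pm1$ this gives the required homomorphism $G\to S_{m+1}$, $g\mapsto w_g$.

Let $K=\mathbb F_p(u_0,\dots,u_m)$, with $W$ permuting the variables, and let $\kk=(K^p)^W$. Then $K$ is finite over $\kk$, and $\Aut_\kk K=W$. Let $h_i\in H^2(K,K)$ be the class of
$$K^p[y_0,\dots,y_m]\big/\big((y_i^p-u_i^p)^2,\ y_j^p-u_j^p\ (j\ne i)\big),$$
where the kernel is identified with $K$ by its generator $y_i^p-u_i^p$.

The group $W$ permutes the $h_i$, and they are linearly independent over $K$. Indeed, the separable extension $K^p$ of $\kk$ lifts uniquely to any commutative square-zero extension of $K$. If $\tilde u_j$ is any lift of $u_j$, the vector $(\tilde u_j^p-u_j^p)_j\in K^{m+1}$ depends only on the class of the extension, and depends on it linearly. For $h_i$ it is the $i$-th unit vector.

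For $0\le i<m$, let $R_i$ be an extension of class $h_i-h_m$. Define $A$ by $e_iAe_i=R_i$ and $e_{i+s}Ae_i=K\beta^s$ for $0<s<m$. Here the arrows commute with $K$, the rings $R_i$ act on them through $K$, and $\beta^m$ is the element $1$ of the kernel $K\subset R_i$. This is a finite dimensional selfinjective Nakayama $\kk$-algebra with $n=t=1$.

For this algebra $\bar\EE=K[\theta^{\pm1}]$ with $\theta$ central. An element of $O$ is given by $w\in W$ and a rescaling of $\theta$, and it sends each $h_i$ to $\lambda h_{w(i)}$, for an arbitrary fixed $\lambda\in K^*$. The classes $c_i$ define the linear map $\varepsilon_i-\varepsilon_j\mapsto h_i-h_j$ on $K_0(\NN)$. By Proposition \ref{colours} and \eqref{action}, $g\in G_A$ if and only if there are $w\in W$ and $\lambda\in K^*$ with
$$h_{w_g(i)}-h_{w_g(j)}=\lambda\,(h_{w(i)}-h_{w(j)})\quad\text{for all }i,j.$$
Since $m+1\ge3$, this holds exactly when $w_g=w$ and $\lambda=1$. So $G_A$ is the preimage of $W$.
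\end{proof}

\subsection{Split algebras over commutative rings}\label{comm}

\begin{proof}[Proof of part 5 of Theorem \ref{MainThm}]
Let $P_i$ be the projective $\NN_\kk$-module at the vertex $i$. Lemma \ref{lift} gives a homomorphism $G\to\TP(\NN_\kk)$. Let $F\in\TP(\NN_\kk)$. Over the algebraic closure of the residue field of a prime $\mathfrak p$, the functor $F$ has a component $g(\mathfrak p)\in G$, by \eqref{VZ}.

Suppose that $g(\mathfrak p)=1$. The complex $F(P_i)$ is perfect over $\kk$, and its fibre at $\mathfrak p$ is that of $P_i$. So $F(P_i)\cong P_i$ on a neighbourhood of $\mathfrak p$. Applying this to $g(\mathfrak p)^{-1}F$ in general, we see that $g(\mathfrak p)$ is locally constant, hence constant. This gives a retraction $\TP(\NN_\kk)\to G$.

Let $F$ lie in its kernel. The ideal generated by the arrows is nilpotent, so $F(P_i)\cong\mathcal L_i\ot P_i$ for invertible $\kk$-modules $\mathcal L_i$. The coefficient of $\beta_i$ in $F(\beta_i)$ is a nowhere vanishing section of $\mathcal L_{i+1}\ot\mathcal L_i^{-1}$. So, up to a unique element of $\Pic(\kk)$, the functor $F$ is given by an automorphism fixing the idempotents.

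Since $e>1$, this automorphism has the form $\beta_i\mapsto u_i(\beta^e)\beta_i$, with $u_i\in(\kk[c]/(c^N))^*$. It is inner exactly when $\prod u_i=1$, and the product defines an isomorphism from the group of outer classes to $\SSS_N(\kk)$. Thus the kernel is $\SSS_N(\kk)\times\Pic(\kk)$, and $\Pic(\kk)$ is central.

It remains to see that $\SSS_N(\kk)$ commutes with $G$. By base change it suffices to treat the universal element over $\Z[a_1^{\pm1},a_2,\dots,a_N]$. This ring has trivial Picard group and embeds in an algebraically closed field, where the claim follows from \eqref{VZ}.
\end{proof}

\end{document}
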